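\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={5.5in, 8.5in}]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\MM}{{\mathcal{M}}}
\newcommand{\dd}{{\mathrm{d}}}

\begin{document}
\title[Periodic points and cyclic resultants]{Periodic points of maps on tori and the Sturmfels--Zworski conjecture on cyclic resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

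\begin{abstract}
Let $p$ be a generic monic polynomial of degree $d$. We show that $p$ is determined by its first $d+1$ cyclic resultants, and that $d/2+2$ of them suffice for a generic reciprocal polynomial of even degree $d$. This proves a conjecture of Sturmfels and Zworski, for which the earlier bounds were exponential in $d$. It follows that the numbers of periodic points of a generic endomorphism of the $d$-torus, up to period $d+1$, determine its characteristic polynomial. We also treat automorphisms, and we show that the periods need not be consecutive.
\end{abstract}

\maketitle

\section{Periodic points of maps on tori}\label{sec:tori}

This paper is concerned with the number of periodic point counts that are needed to recognise a map on a torus. We begin by explaining how this becomes a question about polynomials.

\medskip

Let $f$ be a self-map of $T^d=\RR^d/\ZZ^d$ and let $A\in\ZZ^{d\times d}$ be the matrix by which it acts on the fundamental group. The Nielsen number $N(f)$ is a homotopy invariant lower bound for the number of fixed points of $f$. By \cite{BBPT}, the Nielsen numbers of the iterates of $f$ are
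\begin{equation}\label{eq:nielsen}
N(f^m)=|\det(I-A^m)|=\Bigl|\prod_{i=1}^d(\lambda_i^m-1)\Bigr|,
\end{equation}
where $\lambda_1,\dots,\lambda_d$ are the eigenvalues of $A$. When $f$ is the endomorphism defined by $A$ and this number is not zero, it is the exact number of fixed points of $f^m$. So the whole sequence depends only on the characteristic polynomial $p$ of $A$. Companion matrices show that $p$ can be any monic integer polynomial of degree $d$, and that the polynomials coming from homeomorphisms are those with $p(0)=\pm1$.

\medskip

Dekimpe, Tertooy and Vargas \cite{DTV} use the analogue of \eqref{eq:nielsen} to construct diffeomorphisms of certain nilmanifolds with a prescribed number of fixed points. Their idea is to take the characteristic polynomial as the unknown, and to turn the products over its roots into products of its \emph{values} at roots of unity, in their case at $\pm1$ and $e^{\pm\pi i/3}$. Each such value is an affine function of the coefficients, and can therefore be controlled. Such values also appear in our treatment of the opposite problem: the numbers \eqref{eq:nielsen} are given, and we want to know that $p$ is unique.

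\section{Cyclic resultants and their inversion}

From here on, polynomials have complex coefficients.

\begin{defi}
Let $p(x)=a\prod_{i=1}^d(x-\lambda_i)$ with $a\neq0$. For $m\geq1$, the $m$-th \emph{cyclic resultant} of $p$ is
\[ r_m(p)=\Res(p,x^m-1)=a^m\prod_{i=1}^d(\lambda_i^m-1).\]
We call $p$ \emph{reciprocal} if $p(x)=x^dp(1/x)$.
\end{defi}

Formula \eqref{eq:nielsen} reads $N(f^m)=|r_m(p)|$. Reciprocal polynomials occur in two other settings. If $p$ is the Alexander polynomial of a knot, then $|r_m(p)|$ is the order of the first homology group of the $m$-fold cyclic branched cover, with $0$ standing for infinite order \cite{Fox}. If $p$ is the characteristic polynomial of the linearised Poincar\'e map of a closed geodesic, then $|r_m(p)|$ appears in the wave trace formula \cite{DG}.

Fried \cite{Fried} proved that a real reciprocal polynomial of even degree with positive leading coefficient is determined by the infinite sequence $|r_m(p)|$, as long as no term vanishes. Hillar \cite{Hillar} found all pairs of polynomials with the same sequence of non-zero cyclic resultants. Such pairs exist even among monic polynomials, so one has to allow for exceptions.

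\begin{defi}\label{def:generic}
Let $X$ be an irreducible algebraic family of polynomials. A property holds for \emph{generic} $p\in X$ if it holds outside a proper Zariski closed subset of $X$. Functions $F_1,\dots,F_k$ \emph{generically determine} the members of $X$ if, for generic $p\in X$, the only $q\in X$ with $F_j(q)=F_j(p)$ for all $j$ is $q=p$.
\end{defi}

Observe that $q$ is not required to be generic. The following conjecture is recorded in \cite{Hillar,HL}; see also \cite{Kedlaya}.

\begin{con}[Sturmfels--Zworski]\label{con:SZ}
Monic polynomials of degree $d$ are generically determined by $r_1,\dots,r_{d+1}$. Reciprocal polynomials of even degree $d$ are generically determined by $r_1,\dots,r_{d/2+2}$, and the monic ones by $r_1,\dots,r_{d/2+1}$.
\end{con}

A few small degrees were verified by computer algebra \cite{Hillar}. The best general result known to us is the following one.

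\begin{thm}[Hillar--Levine \cite{HL}]
Monic polynomials of degree $d$ are generically determined by their first $2^{d+1}$ cyclic resultants. Monic reciprocal polynomials of even degree $d$ are generically determined by their first $2\cdot 3^{d/2}$ cyclic resultants.
\end{thm}

A linear bound is available for Weil polynomials of curves over finite fields. There Kedlaya \cite{Kedlaya} exploits that the coefficients are integers and that the absolute value of the roots is known.

We prove Conjecture~\ref{con:SZ} in Section~\ref{sec:SZ}. The last two sections go beyond it.

\section{Values of polynomials on finite sets}

Let $\MM_n\cong\CC^n$ be the affine space of monic polynomials of degree $n$. For a finite non-empty set $Z\subset\CC$ we put
\[\rho_Z(p)=\prod_{z\in Z}p(z).\]
We write $U_k$ for the set of primitive $k$-th roots of unity and abbreviate $\rho_{U_k}$ to $\rho_k$. Exchanging the order of two products gives, for $p$ of degree $d$,
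\begin{equation}\label{eq:swap}
r_m(p)=\prod_{\zeta^m=1}a\prod_{i=1}^d(\lambda_i-\zeta)=(-1)^{dm}\prod_{k\mid m}\rho_k(p).
\end{equation}
So the lists $r_1,\dots,r_N$ and $\rho_1,\dots,\rho_N$ determine each other wherever they contain no zero, and so do their squares. The gain is that the zero set of $\rho_k$ is a union of hyperplanes. We will study the generic behaviour of these functions at very special points, where many of the hyperplanes meet.

\begin{lem}\label{lem:finite}
Let $Z_1,\dots,Z_n\subset\CC$ be finite, non-empty and pairwise disjoint. Then
\[\pi=(\rho_{Z_1},\dots,\rho_{Z_n}):\MM_n\to\CC^n\]
is a finite morphism of degree $|Z_1|\cdots|Z_n|$. The fibre $\pi^{-1}(0)$ consists of the polynomials $\prod_k(x-a_k)$ with $a_k\in Z_k$, and the differential of $\pi$ is invertible at each of them.
\end{lem}

\begin{proof}
Write $p=x^n+h$ with $\deg h<n$. As a polynomial in the coefficients of $h$, the function $\rho_{Z_k}(p)$ has leading form $\rho_{Z_k}(h)$. If all these forms vanish, then $h$ has $n$ distinct roots, so $h=0$. A polynomial self-map of $\CC^n$ whose leading forms have no common zero except $0$ is finite.

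The description of $\pi^{-1}(0)$ is clear. At $p=\prod_k(x-a_k)$, the differential of $\rho_{Z_k}$ is
\begin{equation}\label{eq:diff}
h\longmapsto h(a_k)\prod_{z\in Z_k\setminus\{a_k\}}p(z),
\end{equation}
and the product is non-zero. A vector $h$ in the kernel of $\dd\pi$ therefore has $n$ distinct roots and is zero. As $\pi$ is finite and unramified over $0$, its degree is the size of $\pi^{-1}(0)$.
\end{proof}

Finiteness is what allows us to move from a generic point to a special one.

\begin{lem}\label{lem:corr}
Let $X,X'\subseteq\MM_d$ be affine subspaces of dimension $n$, let $F=(F_0,\dots,F_n):\MM_d\to\CC^{n+1}$ be a finite morphism and let $e\geq1$. Put
\[W=\{(p,q)\in X\times X'\mid F_k(q)^e=F_k(p)^e\text{ for }0\leq k\leq n\}.\]
\begin{enumerate}
\item For generic $p\in X$, every point $(p,q)\in W$ lies on an $n$-dimensional irreducible component of $W$.
\item Each such component $Y$ projects onto $X$, and there are roots of unity $\varepsilon_0,\dots,\varepsilon_n$ such that $F_k(q)=\varepsilon_kF_k(p)$ on $Y$.
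\item Let $(p_0,q_0)\in Y$ and assume that the restriction of $(F_1,\dots,F_n)$ to $X'$ has invertible differential at $q_0$. Then, near $(p_0,q_0)$, $Y$ is the graph of a holomorphic map $G$. If in addition $X=X'$, $p_0=q_0$ and $\varepsilon_1=\dots=\varepsilon_n=1$, then $Y$ is the diagonal.
\end{enumerate}
\end{lem}

\begin{proof}
The projection $W\to X$ is a base change of the finite morphism $(F_0^e,\dots,F_n^e)|_{X'}$, so it is finite. Hence the components of $W$ have dimension at most $n$. Those of dimension $n$ map onto $X$, and the others map onto proper closed subsets. Moreover $W$ is the union of the finitely many closed sets $\{F_k(q)=\varepsilon_kF_k(p)\text{ for all }k\}$ with $\varepsilon_k^e=1$, and one of these contains $Y$. This proves (1) and (2).

By the inverse function theorem, the equations with $1\leq k\leq n$ define, near $(p_0,q_0)$, the graph of a holomorphic map $G$. This graph is a manifold of dimension $n$ containing the germ of $Y$, so the two germs are equal. Under the additional assumptions $G$ is the identity, and then the irreducible variety $Y$ is the diagonal.
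\end{proof}

The \emph{centroid} of a finite subset of $\CC$ is the average of its elements.

\begin{prop}\label{prop:key}
Let $\{z_0\},Z_1,\dots,Z_n\subset\CC$ be finite, non-empty and pairwise disjoint, and assume that $z_0$ is not the centroid of any $Z_k$. For every $e\geq1$, the functions
\[p(z_0)^e,\ \rho_{Z_1}(p)^e,\ \dots,\ \rho_{Z_n}(p)^e\]
generically determine the members of $\MM_n$.
\end{prop}

\begin{proof}
Take $X=X'=\MM_n$, $F_0(p)=p(z_0)$ and $F_k=\rho_{Z_k}$. The morphism $F$ is finite by Lemma~\ref{lem:finite}. By Lemma~\ref{lem:corr} it suffices to show that every $n$-dimensional component $Y$ of $W$ is the diagonal.

Choose $a_k\in Z_k$ and put $p_0=\prod_k(x-a_k)$. There is a point $(p_0,q_0)\in Y$, and necessarily $q_0=\prod_k(x-b_k)$ with $b_k\in Z_k$. By the two lemmas, $Y$ is locally the graph of a holomorphic map $G$ with $G(p_0)=q_0$.

Fix $k$ and let one root move:
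\[p_t=(x-t)\prod_{j\neq k}(x-a_j),\qquad t\text{ close to }a_k.\]
For $j\neq k$ the polynomial $G(p_t)$ has a root in $Z_j$. This root is $b_j$, because $G(p_t)$ is close to $q_0$. Hence
\[G(p_t)=(x-s(t))\prod_{j\neq k}(x-b_j)\quad\text{with}\quad s(a_k)=b_k.\]
The two remaining equations $F_0\circ G=\varepsilon_0F_0$ and $F_k\circ G=\varepsilon_kF_k$ become
\[z_0-s(t)=\alpha\,(z_0-t),\qquad \prod_{z\in Z_k}(z-s(t))=\beta\prod_{z\in Z_k}(z-t),\]
with non-zero constants $\alpha$ and $\beta$. By the first one, $s$ is an affine bijection of $\CC$ fixing $z_0$. The second one is then an identity of polynomials, and shows that $s$ permutes $Z_k$. So $s$ also fixes the centroid of $Z_k$. Having two fixed points, $s$ is the identity.

It follows that $b_k=a_k$ for every $k$, so $q_0=p_0$. Now $G(p_t)=p_t$ on each of the $n$ lines above. Since $F_k(p_t)\neq0$ for $t\neq a_k$ close to $a_k$, we get $\varepsilon_k=1$ for $1\leq k\leq n$. Thus $Y$ is the diagonal.
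\end{proof}

\section{The first cyclic resultants of a generic polynomial}\label{sec:SZ}

We now turn to Conjecture~\ref{con:SZ}, starting with two small cases. Since Nielsen numbers only give $r_m$ up to sign, we will work with the squares $r_m^2$ where possible.

\subsection{The case $d=2$}
For $p=x^2+a_1x+a_0$ we have $r_1=p(1)$ and $r_2=p(1)p(-1)$. If $r_1\neq0$, then
\[a_1=\frac12\Bigl(r_1-\frac{r_2}{r_1}\Bigr),\qquad a_0=\frac12\Bigl(r_1+\frac{r_2}{r_1}\Bigr)-1.\]
So two resultants are already enough, as was noted in \cite{Hillar}.

\subsection{The case $d=3$}
Three resultants are no longer enough. For $p=x^3+t(x^2-1)$ one finds
\[\rho_1=1,\qquad\rho_2=-1,\qquad\rho_3=1-3t+3t^2,\qquad\rho_4=1+4t^2,\]
and only $\rho_4$ separates $t$ from $1-t$. For instance, maps on $T^3$ with characteristic polynomials $x^3+2x^2-2$ and $x^3-x^2+1$ have Nielsen numbers $1,1,7,17,\dots$ and $1,1,7,5,\dots$ respectively.

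\subsection{Monic polynomials of degree $d$}
Apply Proposition~\ref{prop:key} with $n=d$, $e=2$, $z_0=1$ and the sets $U_2,\dots,U_{d+1}$. All elements of these sets have real part less than $1$, and hence so do the centroids. Therefore $\rho_1^2,\dots,\rho_{d+1}^2$ generically determine the members of $\MM_d$. On the other hand, Lemma~\ref{lem:finite} gives the degree of $(\rho_1,\dots,\rho_d)$ in terms of Euler's function $\varphi$. With \eqref{eq:swap} we obtain:

\begin{prop}\label{prop:monic}
The functions $r_1^2,\dots,r_{d+1}^2$ generically determine the monic polynomials of degree $d$. For generic $p\in\MM_d$, exactly $\varphi(1)\varphi(2)\cdots\varphi(d)$ members of $\MM_d$ have the same first $d$ cyclic resultants as $p$.
\end{prop}

\subsection{Reciprocal polynomials of degree $2g$}
Such a polynomial can be written uniquely as $p(x)=x^gP(x+1/x)$, where $P$ has degree $g$ and the same leading coefficient as $p$. The sets $V_k=\{\zeta+1/\zeta\mid\zeta\in U_k\}$ are pairwise disjoint, with $V_1=\{2\}$, $V_2=\{-2\}$ and $V_k\subset(-2,2)$ for $k\geq3$. We have
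\[\rho_1(p)=P(2),\qquad\rho_2(p)=(-1)^gP(-2),\qquad\rho_k(p)=\rho_{V_k}(P)^2\quad(k\geq3).\]
If $p$ is monic, we apply Proposition~\ref{prop:key} to $P$ with $n=g$, $e=4$, $z_0=2$ and the sets $V_2,\dots,V_{g+1}$. All centroids are less than $2$, so $\rho_1^2,\dots,\rho_{g+1}^2$ generically determine $p$.

If $p$ is not assumed to be monic, we send the point $2$ to infinity. For $P(2)\neq0$ the polynomial
\[Q(w)=\frac{w^gP(2-1/w)}{P(2)}\]
lies in $\MM_g$, and the polynomials obtained in this way are dense in $\MM_g$. Put $V_k'=\{1/(2-y)\mid y\in V_k\}$ for $k\geq2$. For $w=1/(2-y)$ we have $Q(w)=w^gP(y)/P(2)$. So the numbers $\rho_1(p)^2,\dots,\rho_{g+2}(p)^2$ determine $\rho_{V_k'}(Q)^4$ for $2\leq k\leq g+2$. Now $V_2'=\{1/4\}$, whereas $V_k'\subset(1/4,\infty)$ for $k\geq3$. By Proposition~\ref{prop:key} with $z_0=1/4$ and the sets $V_3',\dots,V_{g+2}'$, these numbers generically determine $Q$. Finally, $Q$ and $r_1(p)=P(2)$ determine $p$. We have shown:

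\begin{prop}\label{prop:reciprocal}
Reciprocal polynomials of degree $2g$ are generically determined by $r_1,\dots,r_{g+2}$. The monic ones are generically determined by $r_1^2,\dots,r_{g+1}^2$.
\end{prop}

Together these give our main result.

\begin{thm}\label{thm:SZ}
The Sturmfels--Zworski conjecture holds in every degree. For monic polynomials of degree $d\geq3$, the number $d+1$ cannot be lowered.
\end{thm}

\begin{proof}
Combine Propositions~\ref{prop:monic} and~\ref{prop:reciprocal}, and note that $\varphi(3)=2$.
\end{proof}

\begin{rem}
The conjecture is stated in \cite{HL} over an arbitrary algebraically closed field of characteristic zero. The polynomials that are not determined form a constructible set defined over $\QQ$. Its dimension does not depend on the field, so the theorem holds in that generality.
\end{rem}

\section{Polynomials with constant term $\pm1$}

The characteristic polynomials of homeomorphisms of $T^d$ lie on two hyperplanes of $\MM_d$, about which Theorem~\ref{thm:SZ} says nothing. There is also a new ambiguity, since a homeomorphism and its inverse have the same periodic points.

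For $\kappa\neq0$, let $\MM_d(\kappa)=\{p\in\MM_d\mid p(0)=\kappa\}$, and for $p$ in this space let
\[p^*(x)=x^dp(1/x)/\kappa\in\MM_d(1/\kappa)\]
be the monic polynomial with the inverse roots. Since $U_k$ is closed under inversion and the product of its elements is $\pm1$, we have $\rho_k(p^*)=\pm\kappa^{-\varphi(k)}\rho_k(p)$, with a sign that does not depend on $p$. We will see that for $\kappa=\pm1$ the squares $\rho_1^2,\dots,\rho_d^2$ determine a generic $p$ up to this operation.

\subsection{The case $d=2$}
For $x^2-tx+1$ we have $\rho_2^2-\rho_1^2=8t$. For $x^2-tx-1$ we have $\rho_1^2=\rho_2^2=t^2$, and changing the sign of $t$ replaces $p$ by $p^*$. The two families share their values only at $x^2+1$ and $x^2\pm2x-1$. So the claim holds for $d=2$.

\subsection{Cubic factors}
In the proof of Proposition~\ref{prop:key} we varied a linear factor. Here we need a cubic one.

\begin{lem}\label{lem:cubic}
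Let $k\geq3$ and let $u\mapsto\tilde u$ be a map from a non-empty open subset of $\MM_3(\eta)$ to $\MM_3(\tilde\eta)$. Assume that
\[\tilde u(1)=\alpha\, u(1),\qquad\tilde u(-1)=\beta\, u(-1),\qquad\rho_k(\tilde u)=\delta\,\rho_k(u)\]
for non-zero constants $\alpha,\beta,\delta$. Then either $\tilde u=u$ for all $u$, or $\tilde u=u^*$ for all $u$.
\end{lem}

\begin{proof}
The values $u(1)$ and $u(-1)$ are affine coordinates on $\MM_3(\eta)$. So the map extends to an affine isomorphism, and the three relations hold everywhere. Expanding both sides shows that
\[\frac{2u(\zeta)}{\zeta}=(1+\zeta)\,u(1)-(1-\zeta)\,u(-1)-2(1-\zeta^2)\Bigl(1-\frac\eta\zeta\Bigr).\]
Hence the zero set of $\rho_k$ consists of one line of slope $(1+\zeta)/(1-\zeta)$ for each $\zeta\in U_k$. These slopes are distinct, non-zero and purely imaginary. Multiplication by $\beta/\alpha$ permutes them, so $\beta=\pm\alpha$.

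If $\beta=\alpha$, the line belonging to $\zeta$ is sent to the line belonging to $\zeta$. This means that $\alpha(1-\eta/\zeta)=1-\tilde\eta/\zeta$. As $U_k$ has at least two elements, we get $\alpha=1$ and $\tilde\eta=\eta$, so $\tilde u=u$. If $\beta=-\alpha$, the same argument applies to the map $u\mapsto\tilde u^*$, because $\tilde u^*(\pm1)=\pm\tilde u(\pm1)/\tilde\eta$.
\end{proof}

\subsection{Polynomials of degree $d\geq3$}
Let $\kappa,\kappa'\in\{1,-1\}$. We use Lemma~\ref{lem:corr} with $X=\MM_d(\kappa)$, $X'=\MM_d(\kappa')$, $n=d-1$, $e=2$ and
\[F_0=\rho_2,\qquad(F_1,\dots,F_{d-1})=(\rho_1,\rho_3,\rho_4,\dots,\rho_d).\]
This $F$ is finite on $\MM_d$ by Lemma~\ref{lem:finite}. Let $Y$ be a component of $W$ of dimension $d-1$.

Choose $a_k\in U_k$ for $3\leq k\leq d$ such that $c=\kappa/\prod_k(-a_k)$ is different from $1$. This can be done, since replacing $a_3$ by its inverse changes $c$. For $t\in\CC$ put
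\[p_0=v\prod_{k=3}^d(x-a_k),\qquad v=x^2-tx+c.\]
There is a point $(p_0,q_0)\in Y$, and $q_0$ must have the form
\[q_0=\tilde v\prod_{k=3}^d(x-b_k),\qquad\tilde v=x^2-sx+\tilde c,\qquad b_k\in U_k.\]
There are only finitely many possibilities for the $b_k$ and $\tilde c$. Since $|q_0(1)|=|p_0(1)|$, the number $|s|$ is large when $|t|$ is. We fix $t\neq0$ so large that neither $v$ nor $\tilde v$ has a root on the unit circle.

A tangent vector to $X'$ is a polynomial $h$ with $\deg h<d$ and $h(0)=0$. If it lies in the kernel of the differential of $(F_1,\dots,F_{d-1})$ at $q_0$, then, as in \eqref{eq:diff}, it also vanishes at $1,b_3,\dots,b_d$, so $h=0$. Thus $Y$ is locally the graph of a holomorphic map $G$ with $G(p_0)=q_0$.

Fix $k\geq3$, and let $u$ range over the monic cubics near $(x-a_k)v$ with the same constant term. In the next formula $j$ runs over $\{3,\dots,d\}\setminus\{k\}$. For these $j$, a polynomial near $q_0$ on which $\rho_j$ vanishes has $b_j$ as a root. So
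\[G\Bigl(u\prod_{j}(x-a_j)\Bigr)=\tilde u\prod_{j}(x-b_j)\]
for a cubic $\tilde u$ whose constant term does not depend on $u$. The equations for $\rho_1$, $\rho_2$ and $\rho_k$ are the hypotheses of Lemma~\ref{lem:cubic}. Evaluating its conclusion at $u=(x-a_k)v$ and comparing the roots on the unit circle, we find that one of the following holds:
\begin{itemize}
\item $\tilde u=u$ for all $u$, and $b_k=a_k$, $\tilde v=v$;
\item $\tilde u=u^*$ for all $u$, and $b_k=1/a_k$, $\tilde v=v^*$.
\end{itemize}
Now $v^*=x^2-(t/c)x+1/c$ differs from $v$, because $t\neq0$ and $c\neq1$. Hence the same alternative holds for every $k$.

Suppose that it is the first one. Then $q_0=p_0$, so $X'=X$, and $G$ is the identity on each of the $d-2$ planes just considered. Neither $\rho_1$ nor $\rho_k$ vanishes identically on the plane with index $k$. So $\varepsilon_1=\dots=\varepsilon_{d-1}=1$ and $Y$ is the diagonal. If it is the second one, we apply this reasoning to the image of $Y$ under the involution $(p,q)\mapsto(p,q^*)$ of $W$. In view of Lemma~\ref{lem:corr}(1) and \eqref{eq:swap}, we have proved:

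\begin{prop}\label{prop:unit}
Let $d\geq2$ and $\kappa=\pm1$, and let $p\in\MM_d(\kappa)$ be generic. If $q\in\MM_d$ satisfies $q(0)=\pm1$ and $r_m(q)^2=r_m(p)^2$ for $1\leq m\leq d$, then $q=p$ or $q=p^*$.
\end{prop}

This answers the question of Section~\ref{sec:tori}.

\begin{thm}\label{thm:tori}
Let $d\geq2$. Let $f_1,f_2$ be self-maps of $T^d$ with matrices $A_1,A_2$, and let $p$ be the characteristic polynomial of $A_1$.
\begin{enumerate}
\item If $p$ is generic in $\MM_d$ and $N(f_1^m)=N(f_2^m)$ for $1\leq m\leq d+1$, then $A_2$ is conjugate over $\QQ$ to $A_1$.
\item If $f_1,f_2$ are homeomorphisms, $p$ is generic in $\MM_d(1)$ or $\MM_d(-1)$, and $N(f_1^m)=N(f_2^m)$ for $1\leq m\leq d$, then $A_2$ is conjugate over $\QQ$ to $A_1$ or $A_1^{-1}$.
\end{enumerate}
In both cases $N(f_1^m)=N(f_2^m)$ for all $m$. Among the integer polynomials in question with coefficients at most $H$ in absolute value, the excluded ones form a proportion $O_d(1/H)$.
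\end{thm}

\begin{proof}
Use \eqref{eq:nielsen} with Propositions~\ref{prop:monic} and~\ref{prop:unit}, and exclude in addition the polynomials with a multiple root. Rational matrices with the same square-free characteristic polynomial are conjugate over $\QQ$. The last statement holds because a fixed hypersurface in $\CC^n$ contains $O(H^{n-1})$ integer points of $[-H,H]^n$.
\end{proof}

\section{Arbitrary sets of periods}

So far we needed all divisors of $m$ in order to isolate $\rho_m$ in \eqref{eq:swap}. We now show that any set of periods of the right size will do, provided that its greatest common divisor is $1$. This proviso is necessary, since multiplying a root by an $e$-th root of unity does not change $r_m$ when $e$ divides $m$.

The method is different, and its ingredients are classical. In logarithmic coordinates the cyclic resultants parametrise a hypersurface of translation type, and we study it through its tangent hyperplanes, following Lie and Wirtinger (see \cite{Little}). The next lemma is a variant of the monodromy argument behind Harris's uniform position theorem \cite[Chapter III, \S1]{ACGH}. The analogous question for power sums was studied by Dvornicich and Zannier \cite{DZ}, also by means of Galois groups.

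\medskip

Let $\gamma:\PP^1\to\PP^n$ be a morphism whose image $\Gamma$ lies in no hyperplane. Let $S\subset\Gamma$ be a finite set containing the singular points of $\Gamma$ and the images of the critical points of $\gamma$. Let $\mathcal V$ be the Zariski open set of hyperplanes that miss $S$ and are transverse to $\Gamma$. The sets $\gamma^{-1}(L)$, for $L\in\mathcal V$, are the fibres of a finite covering of $\mathcal V$.

\begin{lem}\label{lem:monodromy}
Let $n\geq2$, $L\in\mathcal V$ and $x,x'\in\gamma^{-1}(L)$ with $\gamma(x)\neq\gamma(x')$. There is a loop in $\mathcal V$ whose monodromy exchanges $x$ and $x'$ and fixes every $y\in\gamma^{-1}(L)$ with $\gamma(y)\notin\{\gamma(x),\gamma(x')\}$.
\end{lem}

\begin{proof}
The triples $(x,x',L)$ for which $\gamma(x),\gamma(x')$ are distinct points of a hyperplane $L$ form a $\PP^{n-2}$-bundle over a Zariski open subset of $\PP^1\times\PP^1$. This variety is irreducible, so its part over $\mathcal V$ is connected. Hence the monodromy group is transitive on the pairs $(x,x')$ in the statement, and by conjugation it suffices to treat one pair.

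By biduality, a general tangent hyperplane $L_0$ of $\Gamma$ has contact of order two at one smooth point and is tangent at no other smooth point. It also misses $S$, since otherwise the dual hypersurface of $\Gamma$ would be a hyperplane and $\Gamma$ a point. A small loop around the dual hypersurface at $L_0$ exchanges two points of $\Gamma\cap L$ and fixes the others. The map $\gamma$ is a trivial covering over a neighbourhood of each point of $\Gamma\cap L_0$. So on $\gamma^{-1}(L)$ the loop acts as an involution that exchanges two fibres of $\gamma$ and fixes all other points.
\end{proof}

\begin{prop}\label{prop:local}
Let $u_0,\dots,u_n$ be non-zero rational functions whose logarithmic derivatives are linearly independent over $\CC$. Let $\Omega\subset\CC$ be a cofinite set containing none of their zeros and poles. Let $\mu=(\mu_1,\dots,\mu_n)$ be a holomorphic map from a non-empty open set $D\subset\Omega^n$ to $\Omega^n$ such that
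\[\prod_{i=1}^nu_j(\mu_i(\lambda))=\prod_{i=1}^nu_j(\lambda_i)\qquad(\lambda\in D,\ 0\leq j\leq n).\]
After shrinking $D$ and renumbering the $\mu_i$, we have $\mu_i=\tau_i(\lambda_i)$ for holomorphic functions $\tau_i$ such that all quotients $(u_j\circ\tau_i)/u_j$ are constant.
\end{prop}

\begin{proof}
Put $w=(u_0'/u_0,\dots,u_n'/u_n)$ and let $\gamma:\PP^1\to\PP^n$ be the morphism defined by $w$. Its image lies in no hyperplane. We include in $S$ the images of $\PP^1\setminus\Omega$ and of the zeros of $w$. Logarithmic differentiation gives an identity of vector-valued $1$-forms
\begin{equation}\label{eq:forms}
\sum_{i=1}^nw(\lambda_i)\,\dd\lambda_i=\sum_{i=1}^nw(\mu_i)\,\dd\mu_i.
\end{equation}
Shrink $D$ so that the vectors $w(\lambda_i)$ are linearly independent. Then both sides have rank $n$. Hence the $\dd\mu_i$ are independent, and the $w(\mu_i)$ form a basis of the hyperplane $L(\lambda)$ spanned by the $w(\lambda_i)$.

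The map $\lambda\mapsto L(\lambda)$ is a holomorphic map between $n$-dimensional manifolds, and its fibres are finite. After shrinking $D$ again, it identifies $D$ with a connected open subset of $\mathcal V$. The $\lambda_i$ and $\mu_i$ are now local sections of the covering described above, and \eqref{eq:forms} is preserved by analytic continuation along loops in $\mathcal V$.

We claim that the $n$-element sets $\{\gamma(\lambda_i)\}$ and $\{\gamma(\mu_i)\}$ are equal. This is clear for $n=1$. If it fails for some $n\geq2$, we may assume that $\gamma(\lambda_1)$ is not in the second set and $\gamma(\mu_1)$ is not in the first. Lemma~\ref{lem:monodromy} gives a loop that exchanges $\lambda_1$ and $\mu_1$ and fixes all other $\lambda_i$ and $\mu_i$. Continue \eqref{eq:forms} along this loop and subtract the result from \eqref{eq:forms}. We get
\[2\,w(\lambda_1)\,\dd\lambda_1=2\,w(\mu_1)\,\dd\mu_1,\]
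so $\gamma(\lambda_1)=\gamma(\mu_1)$, a contradiction.

After renumbering, $w(\mu_i)$ is therefore proportional to $w(\lambda_i)$ for each $i$. By linear independence, \eqref{eq:forms} splits into the equations $w(\lambda_i)\,\dd\lambda_i=w(\mu_i)\,\dd\mu_i$. These say that locally $\mu_i$ depends only on $\lambda_i$, and that $u_j(\mu_i)/u_j(\lambda_i)$ is constant.
\end{proof}

It remains to find the functions $\tau_i$ in our situation.

\begin{lem}\label{lem:tau}
Let $M$ be a finite set of at least three positive integers with greatest common divisor $1$. Let $\tau$ and $h$ be holomorphic on a disc, with $h$ nowhere zero, and assume that
\begin{equation}\label{eq:tau}
\tau(x)^m-1=c_m\,h(x)^m\,(x^m-1)\qquad(m\in M)
\end{equation}
for non-zero constants $c_m$. Then $\tau(x)=x$ or $\tau(x)=1/x$.
\end{lem}

\begin{proof}
Take $k<l$ in $M$. The rational function $R=(x^k-1)^l/(x^l-1)^k$ is not constant, and $R\circ\tau$ is a non-zero constant multiple of $R$. So $\tau$ is a non-constant algebraic function, and $h$ is algebraic too. We regard $x,\tau,h$ as meromorphic functions on a compact connected Riemann surface, and take orders at a point $o$ where $x=1$. With $\nu=\ord(x-1)>0$, equation \eqref{eq:tau} gives
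\[\ord(\tau^m-1)=m\ord(h)+\nu\qquad(m\in M).\]
If $\tau$ had a pole at $o$, the left side would be $m\ord(\tau)$, forcing $\nu=0$. So $\tau(o)$ is finite, and the left side takes only the values $0$ and $\ord(\tau-\tau(o))$. As $|M|\geq3$, it follows that $\ord(h)=0$. Then $\tau(o)^m=1$ for all $m\in M$, so $\tau(o)=1$ and $\ord(\tau-1)=\nu$.

Near $o$ write $x=\exp(2s)$ and $\tau=\exp(2t)$, where $s$ and $t$ both vanish to order $\nu$. Let $\psi(z)=\log(\sinh\sqrt z/\sqrt z)=z/6+\cdots$, so that
\[x^m-1=2ms\,\exp\bigl(ms+\psi(m^2s^2)\bigr),\]
and likewise for $\tau$. We have $\psi(m^2t^2)-\psi(m^2s^2)=m^2\chi_m\cdot(t^2-s^2)$ with $\chi_m$ holomorphic and $\chi_m(o)=1/6$. Let $\alpha$ and $\beta$ be the functions $\log(t/s)$ and $t-s-\log h$, each minus its value at $o$. Taking logarithms in \eqref{eq:tau} yields
\[\alpha+m\beta+m^2\chi_m\cdot(t^2-s^2)=0\qquad(m\in M).\]
For three values of $m$, the matrix with rows $(1,m,m^2\chi_m)$ is invertible at $o$ by Vandermonde's formula, and hence near $o$. So $t^2=s^2$, that is, $\tau=x^{\pm1}$.
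\end{proof}

\begin{thm}\label{thm:periods}
Let $M$ be a finite set of at least three positive integers with greatest common divisor $1$.
\begin{enumerate}
\item If $|M|=n+1$, the functions $r_m^2$ with $m\in M$ generically determine the monic polynomials of degree $n$, and also the monic reciprocal polynomials of degree $2n$.
\item If $|M|=n+2$, the functions $r_m$ with $m\in M$ generically determine the reciprocal polynomials of degree $2n$.
\item Let $|M|=n+2$, assume that $M$ contains an even number, and let $p$ be a generic polynomial of degree $n$. Then exactly $2^{n-1}$ polynomials $q$ of degree $n$ satisfy $r_m(q)=r_m(p)$ for $m\in M$, and they satisfy this for every $m\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $p=a\prod_{i=1}^n(x-\lambda_i)$ and put $v_m=x^m-1$. In the reciprocal cases write instead $p=a\prod_{i=1}^n(x-\lambda_i)(x-1/\lambda_i)$ and put $v_m=-x^{-m}(x^m-1)^2$. In all cases
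\[r_m(p)=a^m\prod_{i=1}^nv_m(\lambda_i).\]
The functions $v_m'/v_m$ are linearly independent, because $v_m$ vanishes on $U_m$ and no $v_k$ with $k<m$ does. Let $\Omega$ be the complement of the zeros and poles of the $v_m$ with $m\in M$. We choose $n+1$ functions $u_j$ as follows. In (1) they are the $v_m^2$. In (2) and (3) we fix $k\in M$ and take the functions $(v_m^k/v_k^m)^2$ with $m\in M\setminus\{k\}$. Their logarithmic derivatives are again independent.

Suppose that $q$ belongs to the same family as $p$, with parameters $b,\mu_1,\dots,\mu_n$, and that $r_m(q)^2=r_m(p)^2\neq0$ for $m\in M$. Then $(\lambda,\mu)$ lies in
\[E=\Bigl\{(\lambda,\mu)\in\Omega^n\times\Omega^n\Bigm|\prod_iu_j(\mu_i)=\prod_iu_j(\lambda_i)\text{ for all }j\Bigr\}.\]
Let $\tau$ be one of the functions provided by Proposition~\ref{prop:local} for a local holomorphic section $\lambda\mapsto(\lambda,\mu(\lambda))$ of $E$. On a small disc, $v_m\circ\tau$ is a non-zero constant times $\ell^mv_m$ for all $m\in M$. Here $\ell=1$ in (1), and $\ell$ is a $k$-th root of $(v_k\circ\tau)/v_k$ otherwise. This gives \eqref{eq:tau} with $h=\ell$, or with $h^2=\ell\tau/x$ in the reciprocal cases. So $\tau=x^{\pm1}$. For monic polynomials of degree $n$ the inverse is excluded, as $(x^{-m}-1)/(x^m-1)$ is not constant.

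Let $E_0\subset\Omega^n\times\Omega^n$ be the closed set where, up to renumbering, $\mu_i=\lambda_i^{\pm1}$ for all $i$; in the case just mentioned we only allow $\mu_i=\lambda_i$. If the first projection $E\setminus E_0\to\Omega^n$ were dominant, it would have a local holomorphic section by generic smoothness. This contradicts the previous paragraph. Hence $(\lambda,\mu)\in E_0$ whenever $\lambda$ is generic, which proves (1).

In (2) we obtain $q=\theta p$ for a constant $\theta$. The equalities $r_m(q)=r_m(p)$ give $\theta^m=1$ for $m\in M$, so $\theta=1$.

In (3), let $J$ be the set of indices of the inverted roots, and put $\theta=b/(a\prod_{i\in J}\lambda_i)$. For every $m\geq1$ we have
\[r_m(q)=(-1)^{|J|}\,\theta^m\,r_m(p).\]
Equality of the resultants for all $m\in M$ forces $\theta^2=1$. An even $m$ then shows that $|J|$ is even, and an odd $m$ shows that $\theta=1$. Conversely, each of the $2^{n-1}$ subsets $J$ of even size gives, with $\theta=1$, a polynomial having all cyclic resultants in common with $p$. These polynomials are distinct for generic $p$.
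\end{proof}

The $2^{n-1}$ polynomials in (3) are the ones that Hillar \cite{Hillar} obtained from the full infinite sequence.

\medskip

In the proof of (2), the conclusion $q=\theta p$ used only the squares $r_m^2$, and the genericity condition involved only the roots of $p$. The Alexander polynomial $\Delta$ of a knot can be normalised to be reciprocal of even degree with $r_1(\Delta)=\Delta(1)=1$. Adding the period $1$ to any given set of periods, we arrive at a finite version of Fried's theorem for knots.

\begin{cor}
Fix $g\geq1$ and $g+1$ distinct integers $m\geq2$. Let $K$ and $K'$ be knots whose normalised Alexander polynomials $\Delta$ and $\Delta'$ have degree $2g$. Assume that $\Delta$ is generic among the reciprocal polynomials of degree $2g$ with value $1$ at $1$. If for each of the chosen $m$ the $m$-fold cyclic branched covers of $K$ and $K'$ have first homology groups of the same order, then $\Delta=\Delta'$.
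\end{cor}

\end{document}
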